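\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[margin=0.8 in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sn}{sn}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Zhong-Yang type eigenvalue estimate with optimal integral curvature term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace eigenvalue, Integral Ricci curvature, Needle decomposition}

\begin{document}

\begin{abstract}
For closed manifolds with small integral Ricci curvature, we prove a Zhong-Yang type estimate whose error is linear in the curvature, and we find the best constant, which does not depend on the dimension. We also obtain a linear error for the $q$-Laplacian, $1<q<\infty$, and for every reference curvature.
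\end{abstract}
\maketitle

\section{Introduction}
Let $M^n$, $n\ge2$, be a closed connected Riemannian manifold of diameter at most $D$, and let $\lambda_1(M)$ be the first nonzero eigenvalue of its Laplacian. When $\Ric\ge0$, the gradient estimate of Li and Yau \cite{LY} was refined by Zhong and Yang \cite{ZY} to give
\[
\lambda_1(M)\ge\frac{\pi^2}{D^2},
\]
and by Hang and Wang \cite{HW} only the circle attains this value. When $\Ric\ge(n-1)H$, the best bound is the eigenvalue of a one-dimensional model, as shown by Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}. Shi and Zhang \cite{SZ} gave explicit consequences, among them
\begin{equation}\label{shizhang}
\lambda_1(M)\ge\frac{\pi^2}{D^2}+\frac{(n-1)H}{2}.
\end{equation}
The sharp bounds for the first nonzero eigenvalue $\lambda_{1,q}(M)$ of the $q$-Laplacian are due to Valtorta \cite{Va}, Naber and Valtorta \cite{NV}, and Cavalletti and Mondino \cite{CM}.

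Since the work of Gallot \cite{Ga} and Petersen and Wei \cite{PW}, much of comparison geometry has been carried over to integral curvature bounds. Write $\mu=\vol/\vol(M)$, let $\rho_H(x)$ be the positive part of $(n-1)H-\min_{|e|=1}\Ric_x(e,e)$, and put
\[
\bar k(p,H)=\Big(\int_M\rho_H^p\,d\mu\Big)^{1/p},\qquad p>\frac n2 .
\]
For $H>0$, Aubry \cite{Au} extended the Lichnerowicz bound $nH$, which does not involve the diameter, with an error linear in $\bar k(p,H)$. For $H=0$, Ramos Oliv\'e, Seto, Wei and Zhang \cite{RSWZ} proved that for each $\alpha\in(0,1)$ there is $\epsilon(n,p,\alpha,D)>0$ such that
\begin{equation}\label{old}
\bar k(p,0)\le\epsilon\quad\Longrightarrow\quad\lambda_1(M)\ge\alpha\frac{\pi^2}{D^2}.
\end{equation}
Statements of the same form were then obtained under a Kato condition by Rose and Wei \cite{RW}, for all $H$ by Ramos Oliv\'e, Seto and Tuerkoen \cite{RST}, and for the $q$-Laplacian with $q\ge2$ and $H=0$ by Seto \cite{Se}. These results do not determine how much of the eigenvalue a given amount of negative curvature can remove.

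We answer this question for $H=0$. Let $p'=p/(p-1)$ and
\[
c_p=\Big(\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^{2p'}x\,dx\Big)^{1/p'}\in\Big(\frac12,1\Big).
\]

\begin{theorem}\label{main1}
Let $n\ge2$ and $p>\frac n2$. There is $\epsilon(n,p)>0$ such that every closed connected manifold $M^n$ with diameter $\le D$ and $D^2\,\bar k(p,0)\le\epsilon(n,p)$ satisfies
\begin{equation}\label{mainineq}
\lambda_1(M)\ge\frac{\pi^2}{D^2}-c_p\,\bar k(p,0).
\end{equation}
For every $n$ and $p$, the statement fails if $c_p$ is replaced by a smaller number, however small $\epsilon(n,p)$ is taken.
\end{theorem}

For instance $c_2=\sqrt{3/8}$. As $p\to\infty$ we have $c_p\to\frac12$, the coefficient in \eqref{shizhang}. It also follows, together with \S\ref{appendix}, that the largest $\epsilon$ for which \eqref{old} holds is asymptotic to $(1-\alpha)\pi^2/(c_pD^2)$ as $\alpha\to1$.

A linear error, with a constant that is no longer sharp, holds much more generally. For a manifold or a weighted interval, and $1<q<\infty$, let
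\[
\lambda_{1,q}=\inf\Big\{\frac{\int|\nabla w|^q}{\min_{t\in\mathbb R}\int|w-t|^q}\ :\ w\text{ Lipschitz and nonconstant}\Big\}.
\]
Let $\bar\lambda_q(n,H,D)$ be the infimum of $\lambda_{1,q}$ over all open intervals of length $\le D$ with a weight $Y^{n-1}$, where $Y>0$ is $C^2$ and $Y''+HY\le0$. This is the sharp constant for the pointwise condition $\Ric\ge(n-1)H$ in the works quoted above, see \cite{CM}. In particular $\bar\lambda_2(n,0,D)=\pi^2/D^2$.

\begin{theorem}\label{main2}
Let $n\ge2$, $p>\frac n2$, $1<q<\infty$ and $H\in\mathbb R$. There is $C=C(n,p,q,HD^2)$ such that every closed connected manifold $M^n$ with diameter $\le D$ satisfies
\[
\lambda_{1,q}(M)\ge\big(1-CD^2\,\bar k(p,H)\big)\,\bar\lambda_q(n,H,D).
\]
\end{theorem}

This contains the main theorem of \cite{Se} and the closed case of \cite{RST}. It also covers $1<q<2$, and $H\ne0$ for $q\neq2$.

The papers \cite{RSWZ,RW,RST,Se} rest on gradient estimates. We use instead the localization method, which goes back to Payne and Weinberger \cite{PaW}, and which Klartag \cite{Kl} and Cavalletti and Mondino \cite{CM} applied to spectral gaps under pointwise curvature bounds. Caputo, Nobili and Rossi \cite{CNR} used localization under integral bounds for volume, diameter and Cheng type comparisons, and mention spectral inequalities as a further direction.

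The proof has three parts. First, on each needle we correct the density by a factor close to $1$ so that it satisfies a pointwise curvature bound. This factor plays the role of the auxiliary function of Zhang and Zhu \cite{ZZ} used in \cite{RSWZ}, and it already yields Theorem \ref{main2}. Second, we prove \eqref{mainineq} on a single needle with a gain of second order. Third, we show that the eigenfunction has almost the same amplitude on all needles, so that summing over the needles costs less than this gain. For this we use a variant of the function $|\nabla u|^2+\lambda_1u^2$, whose constancy is the key to the rigidity theorem in \cite{HW}.

\begin{remark}
For $q=2$ and $H=0$, a linear error with an unspecified constant can also be deduced by combining the time change of Carron, Mondello and Tewodrose \cite{CMT} with \cite{BQ}. That argument passes through a Kato constant and does not identify $c_p$.
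\end{remark}

\begin{remark}
The threshold $\epsilon(n,p)$ comes from a one-dimensional compactness argument and is not explicit. We do not treat Kato conditions or manifolds with boundary, and we do not determine the best constant in Theorem \ref{main2}.
\end{remark}

In \S\ref{estimates} we recall the tools and construct the corrected density. The sharp estimate on a needle is in \S\ref{onedim}. Theorems \ref{main1} and \ref{main2} are proved in \S\ref{proof1} and \S\ref{proof2}, except for the optimality of $c_p$, which is shown in \S\ref{appendix}.

\section{Estimates on the auxiliary density}\label{estimates}

By scaling we assume $D=\pi$ from now on. The letters $C,c$ denote positive constants depending only on $n,p$, and on $q,H$ when these are present. On $M$, $\|\cdot\|_r$ is the norm of $L^r(\mu)$. On $\Omega=(-\frac\pi2,\frac\pi2)$ we write
\[
\av{w}=\frac1\pi\int_\Omega w\,dx,\qquad |w|_2=\av{w^2}^{1/2},
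\]
and expressions defined only on a subinterval are extended by zero. For an interval $J$, $d_J$ is the distance to $\partial J$.

We begin with the isoperimetric estimate of Gallot, in the form given by Petersen and Sprouse.

\begin{theorem}[\cite{Ga,PS}]\label{Gallot}
There is $\epsilon_0(n,p,H)\in(0,1)$ such that if $\bar k(p,H)\le\epsilon_0$, then $\|w-t\|_{\frac n{n-1}}\le C\|\nabla w\|_1$ for every Lipschitz function $w$ on $M$ and every median $t$ of $w$.
\end{theorem}

Fix $\kappa$ with $p'<\kappa<\frac n{n-2}$, which is possible since $p>\frac n2$. Applying the theorem to signed powers of $w-t$ and using H\"older's inequality gives
\begin{equation}\label{Sobolev}
\|w-t\|_{2\kappa}\le C\|\nabla w\|_2 .
\end{equation}
Recall that $\lambda_{1,q}(M)$ is attained by a $C^1$ eigenfunction $u$ \cite{To}, and that $\int|u|^{q-2}u\,d\mu=0$. The next bounds are standard.

\begin{proposition}\label{Moser}
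Suppose $\bar k(p,H)\le\epsilon_0$ and $\lambda:=\lambda_{1,q}(M)\le\bar\lambda_q(n,H,\pi)$. Let $u$ be a first eigenfunction with $\|u\|_q=1$. Then $\|u\|_\infty\le C$. If $q=2$ and $H=0$, then $v=|\nabla u|$ satisfies $\|v\|_\infty+\|\nabla v\|_2\le C$ and
\begin{equation}\label{Bochner}
\int\nabla v\cdot\nabla\zeta\,d\mu\le\int(1+\rho_0)v\zeta\,d\mu\qquad\text{for all Lipschitz }\zeta\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
For $l\ge q$, testing the equation with $|u|^{l-q}u$ gives $\int|u|^{l-q}|\nabla u|^q\le\lambda\int|u|^l$. By H\"older's inequality $\|\nabla|u|^l\|_1\le l\lambda^{1/q}\|u\|_l^l$. Theorem \ref{Gallot} then gives $\|u\|_{ln/(n-1)}\le(Cl)^{1/l}\|u\|_l$, and we iterate.

For $q=2$ and $H=0$ we have $\lambda\le1$, and \eqref{Bochner} is Bochner's formula combined with Kato's inequality. Taking $\zeta=v^{l-1}$, $l\ge2$, we get $\|\nabla v^{l/2}\|_2^2\le l\|v\|_{lp'}^l$. Hence $\|v\|_{l\kappa}\le(Cl)^{1/l}\|v\|_{lp'}$ by \eqref{Sobolev}. Iteration gives $\|v\|_\infty\le C\|v\|_{2p'}\le C\|v\|_\infty^{1/p}\|v\|_2^{1/p'}$, so $\|v\|_\infty\le C$. The case $l=2$ now bounds $\|\nabla v\|_2$.
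\end{proof}

The following is Klartag's needle decomposition \cite[Theorems 1.2, 1.4, 1.5 and \S3]{Kl}. For the localization of a variable lower Ricci bound see also \cite[Theorem 3.6]{CNR}.

\begin{theorem}[\cite{Kl}]\label{needles}
Let $f\not\equiv0$ be continuous with $\int f\,d\mu=0$. Let $\phi:M\to[-\frac\pi2,\frac\pi2]$ maximize $\int f\phi\,d\mu$ among $1$-Lipschitz functions. Up to a null set, $M$ is the disjoint union of a set $Z$ on which $f=0$ and of \emph{needles} $\gamma_\omega:I_\omega\to M$. These are the interiors of the maximal unit speed geodesic segments with $\phi(\gamma_\omega(x))=x$, and $\nabla\phi=\dot\gamma_\omega$ along them. Moreover $\mu|_{M\setminus Z}=\int\mu_\omega\,d\nu(\omega)$ for a measure $\nu$ of mass $1-\mu(Z)$, and for $\nu$-almost every $\omega$:
\begin{enumerate}
\item $\mu_\omega$ is the image of $h_\omega\,dx/\pi$, where $h_\omega$ is smooth and positive on $I_\omega$, and $\av{h_\omega}=1$;
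\item $y=h_\omega^{1/(n-1)}$ satisfies $(n-1)y''+\Ric(\dot\gamma_\omega,\dot\gamma_\omega)\,y\le0$;
\item $\int f\,d\mu_\omega=0$.
\end{enumerate}
\end{theorem}

We also need that, for almost every $\omega$,
\begin{equation}\label{sign}
\int_{\{\phi>x\}}f\,d\mu_\omega\ge0\qquad\text{for all }x .
\end{equation}
Indeed, by Kantorovich duality there is a coupling of $f_+\mu$ and $f_-\mu$ carried by pairs $(z_1,z_2)$ with $\phi(z_1)-\phi(z_2)=d(z_1,z_2)$. Almost every such pair lies on one needle and has $\phi(z_1)\ge\phi(z_2)$. So $\int_{U\cap\{\phi>x\}}f\,d\mu\ge0$ for every measurable union $U$ of needles, which gives \eqref{sign}.

In view of Theorem \ref{needles}, we consider an open interval $I\subset\Omega$, a smooth $h>0$ on $I$, and a bounded continuous $\rho\ge0$ on $I$, such that
\begin{equation}\label{needle}
\av h=1,\qquad y''+Hy\le\frac{\rho}{n-1}\,y\quad\text{for }y=h^{1/(n-1)} .
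\end{equation}
We put $k=\av{\rho^ph}^{1/p}$. On a needle we take $\rho=\rho_H\circ\gamma_\omega$, so that $\int k_\omega^p\,d\nu\le\bar k(p,H)^p$, with equality if $\mu(Z)=0$.

\begin{proposition}\label{density}
There is $C_0(n,p,H)$ with the following property. If \eqref{needle} holds and $\theta:=C_0k<\frac12$, then there is $Y\in C^2(I)$ with
\[
(1-\theta)Y\le y\le Y,\qquad Y''+\min\{H,(1-\theta)H\}\,Y\le0 .
\]
Moreover,
\begin{equation}\label{hbounds}
\sup h\le\frac C{|I|},\qquad\int_Id_I^{p'}h^{1-p'}dx\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $H_0=\min\{H,0\}$. For a compact interval $J=[a,b]\subset I$, the Dirichlet Green function of $-d^2/dx^2-H_0$ is
\[
G(x,s)=\frac{\sn(\min\{x,s\}-a)\,\sn(b-\max\{x,s\})}{\sn(b-a)},
\]
where $\sn''+H_0\sn=0$, $\sn(0)=0$, $\sn'(0)=1$. Thus $G(s,s)\le Cd_J(s)$ and $G(x,s)/G(s,s)\ge c\,d_J(x)/|J|$. Define
\[
z_J(x)=\frac1{n-1}\int_JG(x,s)\rho(s)y(s)\,ds,\qquad Y_J=y+z_J,\qquad\theta_J=\max_J\frac{z_J}{Y_J}.
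\]
Then $Y_J''+H_0Y_J\le-(H-H_0)y\le0$. The maximum principle on $[a,s]$ and on $[s,b]$ gives $Y_J(x)\ge Y_J(s)G(x,s)/G(s,s)$. Consequently
\begin{equation}\label{green}
\theta_J\le C\int_Jd_J\,\rho\,dx,\qquad Y_J\ge c\,\frac{d_J}{|J|}\max_Jy .
\end{equation}

\noindent{\bf Claim:} Let $\mathfrak m(J)=\av{h\one_J}$. If $\mathfrak m(J)\ge|J|/(4\pi)$ and $\theta_J\le\frac12$, then $\theta_J\le C_0k$.

Since $y\ge Y_J/2$, the second inequality in \eqref{green} gives
\begin{equation}\label{hlower}
h\ge c\Big(\frac{d_J}{|J|}\Big)^{n-1}\sup_Jh\ge c\Big(\frac{d_J}{|J|}\Big)^{n-1}\frac{\mathfrak m(J)}{|J|}\qquad\text{on }J .
\end{equation}
The condition $p>\frac n2$ is equivalent to $p'-(n-1)(p'-1)>-1$. Therefore
\begin{equation}\label{dint}
\int_Jd_J^{p'}h^{1-p'}dx\le C|J|^{2p'}\mathfrak m(J)^{1-p'} .
\end{equation}
By \eqref{green} and H\"older's inequality, $\theta_J\le Ck|J|^2\mathfrak m(J)^{-1/p}\le C_0k$, as claimed.

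Now let $J_0\subset I$ be any compact interval with $\mathfrak m(J_0)\ge\frac12$, and let $J_{i+1}$ be a half of $J_i$ of largest mass. Every interval $J$ with $J_{i+1}\subset J\subset J_i$ has $\mathfrak m(J)\ge2^{-i-2}\ge|J|/(4\pi)$. By moving one endpoint at a time, we shrink $J_0$ continuously to a point through such intervals. Along this family $\theta_J$ is continuous, and it tends to $0$ by \eqref{green}. By the Claim it takes no value in $(\theta,\frac12]$. Hence $\theta_{J_0}\le\theta$.

As $J_0$ increases to $I$, the functions $z_{J_0}\le y$ increase to a solution $z$ of $z''+H_0z=-\rho y/(n-1)$. Then $Y=y+z$ satisfies $(1-\theta)Y\le y\le Y$ and
\[
Y''+H_0Y\le-(H-H_0)y\le-(H-H_0)(1-\theta)Y,
\]
which is the required inequality. Finally, \eqref{hlower} and \eqref{dint} pass to the limit and give \eqref{hbounds}.
\end{proof}

\section{Sharp one-dimensional estimate}\label{onedim}

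In this section $H=0$, \eqref{needle} holds, and $C_0k<\frac12$. Put $T=-h'/h$, so that \eqref{needle} says
\begin{equation}\label{Riccati}
\sigma:=T'-\frac{T^2}{n-1}+\rho\ge0 .
\end{equation}
Since $\rho$ is bounded and $T$ does not blow up inside $I$, the function $d_IT$ is bounded. We use the notation
\[
\beta=\frac14+\frac1{2(n-1)},\qquad\rho_*=\Big(\frac{\cos^2x}{c_p}\Big)^{p'-1}.
\]
Note that $\av{\rho_*^p}=1$ and $\av{\rho_*\cos^2}=c_p$. The following inequality provides the gain of second order.

\begin{lemma}\label{second}
Let $r\in H^1_0(\Omega)$ with $\av{r\cos}=0$, and let $g''=\rho_*$ with $\av g=0$. Then
\[
\av{r'^2-r^2}+\beta\av{g'^2\cos^2}>\av{\rho_*r\cos}-\frac1{2p}\av{\rho_*g\cos^2}.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by its even part does not change the right side and does not increase the left side. So let $g$ be even. It is then convex and increasing on $[0,\frac\pi2]$. Put $W=\av{g'^2\cos^2}>0$.

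\noindent{\bf Claim 1:} $-\av{\rho_*g\cos^2}\le W$.

Two integrations by parts give $-\av{g''g\cos^2}=W+\av{g^2\cos2x}$. With $g_\pm(s)=g(\frac\pi4+s)\pm g(\frac\pi4-s)$,
\[
\int_0^{\pi/2}g^2\cos2x\,dx=-\int_0^{\pi/4}g_+(s)\,g_-(s)\sin2s\,ds .
\]
The function $g_+$ has integral zero and is nondecreasing by convexity, and $g_-\sin2s$ is nondecreasing. By Chebyshev's integral inequality the last integral is nonnegative.

\noindent{\bf Claim 2:} $\av{\rho_*r\cos}\le\av{r'^2-r^2}+W/\pi^2$.

Let $U(x)=\int_0^x(\rho_*-2c_p)\cos^2$, an odd function vanishing at $\pm\frac\pi2$. For $w\in C_c^\infty(\Omega)$,
\[
\av{(\rho_*-2c_p)w\cos}=-\av{U\,(w/\!\cos)'}\le\av{((w/\!\cos)')^2\cos^2}+\tfrac14\av{U^2/\!\cos^2}=\av{w'^2-w^2}+\tfrac14\av{U^2/\!\cos^2}.
\]
By density we may take $w=r$ in the outer terms. So it suffices to show $\av{U^2/\!\cos^2}\le4W/\pi^2$.

On $[0,\frac\pi2]$ we have $U\ge0$, because $\rho_*$ is decreasing. Let $V(x)=\int_0^x\rho_*\cos^2$ and $\Theta(x)=\frac4\pi\int_x^{\pi/2}\cos^2$. Then
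\[
U=V-(1-\Theta)V(\tfrac\pi2)\le\Theta V\le\Theta g' .
\]
The function $\Theta/\!\cos^2=\frac4\pi\int_0^{\pi/2-x}(\cos s-\tan x\sin s)^2ds$ is decreasing, while $g'$ is increasing. Integrating by parts twice, $\int_0^{\pi/2}\Theta^2/\!\cos^2=\frac{16}{\pi^2}\int_0^{\pi/2}\sin^2\cos^2=\frac1\pi$. Chebyshev's inequality for the weight $\cos^2$, which has mass $\frac\pi4$, gives
\[
\int_0^{\pi/2}\frac{U^2}{\cos^2}\le\int_0^{\pi/2}g'^2\Big(\frac\Theta{\cos^2}\Big)^2\cos^2\le\frac4{\pi^2}\int_0^{\pi/2}g'^2\cos^2 .
\]

The lemma follows from the two claims, since for every integer $n\ge2$
\[
\beta-\frac1{2p}>\frac14+\frac1{2(n-1)}-\frac1n\ge\frac16>\frac1{\pi^2}.\qedhere
\]
\end{proof}

Call $\psi$ \emph{admissible} if it is Lipschitz on $\overline\Omega$ and vanishes outside $I$. Then $T\psi$ is bounded, and $T'\psi^2$ is integrable because $T'$ is bounded below. Define
\begin{align*}
N&=\av{\psi'^2-\psi^2+\beta T^2\psi^2+\tfrac12\sigma\psi^2},\\
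Q&=N-\tfrac12\av{\rho\psi^2}+c_pk\av{\psi^2},\qquad S=\av{|\psi|^{2p'}h^{1-p'}}^{1/p'} .
\end{align*}
If $\psi=b\cos+r$ with $b\in\mathbb R$ and $\av{r\cos}=0$, then
\begin{equation}\label{gap}
N\ge\av{\psi'^2-\psi^2}=\av{r'^2-r^2}\ge\tfrac34\av{r'^2}\ge3\av{r^2}.
\end{equation}
By H\"older's inequality, the bound $\psi^2\le\pi d_I\av{\psi'^2}$, and \eqref{hbounds},
\begin{equation}\label{holder}
\av{\rho\psi^2}\le kS,\qquad S\le C\av{\psi'^2}\le C(N+\av{\psi^2}).
\end{equation}

\begin{lemma}\label{expansion}
There are $K,\delta_0>0$, depending on $n,p$, with the following property. Let $\psi=\cos+r$ be admissible, with $\av{r\cos}=0$ and $\delta:=(N+k^2)^{1/2}\le\delta_0$. Then $\Omega_\delta:=\{d_\Omega>K\delta^2\}\subset I$, and
\begin{gather}
|r|\le\tfrac12\cos\quad\text{and}\quad|\log h|\le C\delta\,d_\Omega^{-1/2}\quad\text{on }\Omega_\delta,\qquad|r'|_2+|h-1|_2\le C\delta,\label{close}\\
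S=c_p+2\av{\rho_*r\cos}-\tfrac1p\av{\rho_*(h-1)\cos^2}+O(\delta^2).\label{Sexp}
\end{gather}
\end{lemma}

\begin{proof}
Write $d=d_\Omega$, which is comparable to $\cos x$. By \eqref{gap}, $|r'|_2\le C\delta$, so $|r|\le C\delta\sqrt d$. For $K$ large this gives $|r|\le\frac12\cos$ on $\Omega_\delta$. Thus $\psi>0$ there and $\Omega_\delta\subset I$. In particular $h\le C$ by \eqref{hbounds}.

The function $w=\log(h/h(0))$ satisfies $\int_{\Omega_\delta}d^2w'^2\le C\av{T^2\psi^2}\le C\delta^2$. By the Cauchy-Schwarz and Hardy inequalities,
\[
|w|\le C\delta d^{-1/2}\le C\ \text{ on }\Omega_\delta,\qquad\int_{\Omega_\delta}w^2\le4\int_{\Omega_\delta}d^2w'^2\le C\delta^2 .
\]
Since $\Omega\setminus\Omega_\delta$ has length $2K\delta^2$, we get $|h-h(0)|_2\le C\delta$. Averaging gives $|h(0)-1|\le C\delta$, and \eqref{close} follows.

On $\Omega_\delta$, both $1+r/\!\cos$ and $h$ stay in a fixed compact subset of $(0,\infty)$. By Taylor's formula,
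\[
\psi^{2p'}h^{1-p'}=\cos^{2p'}+2p'r\cos^{2p'-1}+(1-p')(h-1)\cos^{2p'}+O\big(r^2+(h-1)^2\big)
\]
there. On $\Omega\setminus\Omega_\delta$ the three explicit terms are bounded, so their integrals are $O(\delta^2)$. On $I\setminus\Omega_\delta$ we have $\psi^2\le d_I\int_{\Omega\setminus\Omega_\delta}\psi'^2\le C\delta^2d_I$. By \eqref{hbounds}, this set contributes $O(\delta^{2p'})$ to $S^{p'}$. Integrating and taking the $p'$-th root gives \eqref{Sexp}.
\end{proof}

\begin{proposition}\label{coercive}
There are $\epsilon_1,c>0$ such that if $k\le\epsilon_1$, then $Q\ge c\,(N+k^2\av{\psi^2})$ for every admissible $\psi$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of data $(I,h,\rho,\psi)$, indexed by $j$, with $k\to0$ and
\[
Q<j^{-1}(N+k^2\av{\psi^2}).
\]
We omit the index. Here $k>0$, since $k=0$ gives $Q=N$. By \eqref{holder}, $N\le Ck\av{\psi^2}$ for large $j$. So by \eqref{gap} we can normalize $\psi=\cos+r$ with $\av{r\cos}=0$, and then $\delta^2=N+k^2\to0$.

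Let $\mathcal E=kS-\av{\rho\psi^2}\ge0$. As $\av{\psi^2}\ge\frac12$, we have
\begin{equation}\label{contra}
N+\tfrac12\mathcal E\le\tfrac k2(S-c_p)+o(\delta^2).
\end{equation}
By Lemma \ref{expansion}, $|S-c_p|\le C\delta$. Hence $\delta\le Ck$ and $\mathcal E\le Ck^2$. Along a subsequence,
\[
\frac rk\rightharpoonup\hat r\ \text{ in }H_0^1(\Omega),\qquad\frac{h-1}k\rightharpoonup g\ \text{ in }L^2(\Omega),\qquad\frac{\rho h^{1/p}}k\rightharpoonup\hat\rho\ \text{ in }L^p(\Omega),
\]
with $\av{\hat r\cos}=\av g=0$ and $\av{\hat\rho^p}\le1$.

By Lemma \ref{expansion}, $h\to1$ and $\psi\to\cos$ locally uniformly in $\Omega$. The functions $\psi^2h^{-1/p}$ thus converge pointwise to $\cos^2$, and their $L^{p'}$ norms $S$ converge to $c_p$. So they converge in $L^{p'}$, and
\[
\av{\hat\rho\cos^2}=\lim\,(S-\mathcal E/k)=c_p .
\]
This is the equality case of H\"older's inequality, so $\hat\rho=\rho_*$.

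Since $N\le Ck^2$, both $T^2$ and $\sigma$ are $O(k^2)$ in $L^1_{\rm loc}(\Omega)$. From $h'=-Th$ we get $T/k\rightharpoonup-g'$ in $L^2_{\rm loc}$. Dividing \eqref{Riccati} by $k$ then gives $g''=\rho_*$. Finally, divide \eqref{contra} by $k^2$. By \eqref{Sexp} and weak lower semicontinuity,
\[
\av{\hat r'^2-\hat r^2}+\beta\av{g'^2\cos^2}\le\av{\rho_*\hat r\cos}-\frac1{2p}\av{\rho_*g\cos^2}.
\]
This contradicts Lemma \ref{second}.
\end{proof}

We now convert this into a Poincar\'e inequality with a stability statement.

\begin{proposition}\label{poincare}
After decreasing $\epsilon_1$, the following holds whenever $k\le\epsilon_1$. Let $u$ be Lipschitz on $I$, with $\av{uh}=0$, $m:=\av{u^2h}>0$, and $F(x):=\int_x^{\sup I}uh\ge0$ on $I$. Then
\begin{equation}\label{gain}
E:=\av{u'^2h}-(1-c_pk)\,m\ge c\,k^2m .
\end{equation}
If in addition $E\le\epsilon_1m$, then $[-1,1]\subset I$ and, with $A=\sqrt{2m}$,
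\begin{equation}\label{stable}
\big\langle\big((u-A\sin)^2+(u'-A\cos)^2+A^2T^2\one_{[-1,1]}\big)h\big\rangle\le CE .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=F/\sqrt h$. The function $Y$ of Proposition \ref{density} is concave. So $h(s)\le Ch(x)$ whenever $s$ lies between $x$ and the endpoint of $I$ nearest to $x$. As $F$ vanishes at both endpoints, $|\psi|\le C\sup|u|\,d_I\sqrt h$. Thus $T\psi$ is bounded, and the identity
\begin{equation}\label{psiprime}
u\sqrt h=-\psi'+\tfrac12T\psi
\end{equation}
shows that $\psi$ is admissible. Put $\Lambda=1-c_pk\ge\frac12$. Squaring \eqref{psiprime}, integrating by parts and using \eqref{Riccati},
\begin{equation}\label{mQ}
m=\av{\psi'^2+(\tfrac12T'+\tfrac14T^2)\psi^2}=\Lambda\av{\psi^2}+Q .
\end{equation}
Also $m=-\av{uF'}=\av{u'\sqrt h\,\psi}$. Combining the two expressions for $m$,
\begin{equation}\label{identity}
E=|u'\sqrt h-\Lambda\psi|_2^2+\Lambda Q .
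\end{equation}
So Proposition \ref{coercive} gives $N+k^2\av{\psi^2}\le CE$. Since $m\le N+\av{\psi^2}$, we obtain \eqref{gain}.

Suppose now that $E\le\epsilon_1m$. By \eqref{mQ} and \eqref{identity}, $m\le2\av{\psi^2}$, so $N\le C\epsilon_1\av{\psi^2}$. As $\psi\ge0$, we may multiply $u$ by a positive constant so that $\psi=\cos+r$ with $\av{r\cos}=0$. Then $\delta^2=N+k^2\le CE\le C\epsilon_1$. Lemma \ref{expansion} applies, and $[-1,1]\subset\Omega_\delta\subset I$.

From \eqref{mQ}, $A=1+O(\sqrt E)$. From \eqref{psiprime}, \eqref{identity} and \eqref{close},
\[
|u\sqrt h-\sin|_2+|u'\sqrt h-\cos|_2+|\sqrt h-1|_2\le C\sqrt E .
\]
Together with $\av{T^2h\one_{[-1,1]}}\le CN$, this proves \eqref{stable}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Let $\epsilon=\bar k(p,0)$. The case $\epsilon=0$ is the theorem of Zhong and Yang. So assume that $\epsilon>0$ is small and, for a contradiction, that
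\begin{equation}\label{assume}
\lambda_1(M)\le1-c_p\epsilon .
\end{equation}
Let $u$ be a first eigenfunction with $\|u\|_2=1$, and let $v=|\nabla u|$. Proposition \ref{Moser} applies to $u$. We use Theorem \ref{needles} with $f=u$. The nodal set of $u$ is null, so $\nu$ is a probability measure.

By \eqref{sign}, Proposition \ref{poincare} applies on almost every needle with $k_\omega\le\epsilon_1$. We drop the index $\omega$ from $k$, $m$, $E$ and $T$. For functions on $M$, a prime denotes the derivative along needles. Note that
\[
0<m\le C,\qquad\int m\,d\nu=1,\qquad\int k^p\,d\nu=\epsilon^p .
\]

Call a needle \emph{good} if $k\le\epsilon_1$ and $E\le\epsilon_1m$, and let $B\subset M$ be the union of the other needles. Define a bounded function $A$ on $M$ by $A=\sqrt{2m}$ on good needles and $A=0$ on $B$. To each needle we assign the deficit
\begin{equation}\label{deficit}
\mathcal D=\int|\nabla u|^2d\mu_\omega-m+c_p\epsilon\Big(\frac{(k/\epsilon)^p}p+\frac{m^{p'}}{p'}\Big)
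=\int(|\nabla u|^2-u'^2)\,d\mu_\omega+E+c_p\epsilon\,\mathcal Y ,
\end{equation}
where $\mathcal Y=\frac1p(k/\epsilon)^p+\frac1{p'}m^{p'}-mk/\epsilon\ge0$ by Young's inequality.

\medskip
\noindent{\bf Claim 1:} On almost every needle,
\[
\int\Big((u-A\sin\phi)^2+|\nabla u-A\cos\phi\,\nabla\phi|^2+A^2T^2\one_{\{|\phi|\le1\}}\Big)d\mu_\omega+\epsilon^2\one_{\{m\ge1/2\}}\le C\mathcal D .
\]

If $k>\epsilon_1$, then $A=0$ and the left side is bounded, while $\mathcal D\ge\frac{c_p}p\epsilon_1^p\epsilon^{1-p}-C\ge1$ for small $\epsilon$.

Let $k\le\epsilon_1$. Then all three terms on the right of \eqref{deficit} are nonnegative. On a good needle the integral is at most $C\mathcal D$ by \eqref{stable}. On any other needle $m\le E/\epsilon_1$, and the integral is at most $2m+\mathcal D\le C\mathcal D$.

It remains to show $\epsilon^2\le C\mathcal D$ when $m\ge\frac12$. Put $c_1=2^{-p'}/p'$. If $k\ge c_1\epsilon$, this follows from \eqref{gain}. If $k<c_1\epsilon$, then $\mathcal Y\ge m(m^{p'-1}/p'-c_1)\ge c_1/2$, so $\mathcal D\ge c\epsilon$. This proves the claim.

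\medskip
Put $\delta^2=\int\mathcal D\,d\nu$. Since $m$ is bounded with mean $1$, we have $\nu(m\ge\frac12)\ge c$. Claim 1 therefore gives $\epsilon\le C\delta$ and
\begin{equation}\label{L2}
\|u-A\sin\phi\|_2+\|\nabla u-A\cos\phi\,\nabla\phi\|_2+\|AT\one_{\{|\phi|\le1\}}\|_2\le C\delta .
\end{equation}
On the other hand, $m^{p'}-1\le p'(m-1)+C(m-1)^2$. So \eqref{assume} and the first expression in \eqref{deficit} give
\begin{equation}\label{upper}
\delta^2\le\frac{c_p\epsilon}{p'}\int(m^{p'}-1)\,d\nu\le C\epsilon\int(m-1)^2d\nu .
\end{equation}
In particular $\delta^2\le C\epsilon$ is small. Our goal is to bound the variance of $m$ by a power of $\delta$ greater than $1$.

Fix a smooth $\chi_2\ge0$ with compact support in $(-1,1)$, equal to $1/\!\cos$ near $0$. Let $\chi_1=(1-\chi_2\cos)/\!\sin$, which is smooth on $\overline\Omega$. Then
\[
\chi_1\sin+\chi_2\cos=1,\qquad\chi_1\cos+\chi_1'\sin+\chi_2'\cos=\chi_2\sin .
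\]
Below, $\chi_1$, $\chi_2$ and their derivatives are evaluated at $\phi$. Define
\[
P=\chi_1u+\chi_2v,\qquad\xi=v-A\cos\phi,\qquad X=\nabla v+A\sin\phi\,\nabla\phi .
\]
The function $P$ is Lipschitz and $|P|\le C$. Since $A\cos\phi\ge0$ and $|\nabla\phi|=1$, we have $|\xi|\le|\nabla u-A\cos\phi\,\nabla\phi|$. So \eqref{L2} and the two identities above give
\begin{equation}\label{Pclose}
\|\xi\|_2+\|P-A\|_2+\|\nabla P-\chi_2X\|_2\le C\delta .
\end{equation}

\noindent{\bf Claim 2:} For every Lipschitz $\eta\ge0$ on $M$,
\[
\int\nabla P\cdot\nabla\eta\,d\mu\le C\delta\big(\|\eta\|_\infty+\|\nabla\eta\|_2\big)+C\|\eta\one_B\|_2 .
\]

Let $\zeta=\chi_2\eta$. By \eqref{Pclose}, it is enough to bound
\[
\int\chi_2X\cdot\nabla\eta\,d\mu=\int X\cdot\nabla\zeta\,d\mu-\int\chi_2'\eta\,X\cdot\nabla\phi\,d\mu .
\]
Each good needle contains the range $|\phi|\le1$, and $A$ is constant on it. So we can integrate by parts along good needles with no boundary terms, using $h'=-Th$. For the first term this gives
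\[
\int A\sin\phi\,\zeta'\,d\mu=-\int A(\cos\phi-T\sin\phi)\zeta\,d\mu .
\]
Adding \eqref{Bochner}, and using \eqref{L2}, \eqref{Pclose} and $\|\rho_0\|_1\le\epsilon\le C\delta$,
\[
\int X\cdot\nabla\zeta\,d\mu\le\int(\xi+\rho_0v+AT\sin\phi)\zeta\,d\mu\le C\delta\|\eta\|_\infty .
\]

For the second term, note that $X\cdot\nabla\phi=\xi'$. On each good needle $\av{T^2h\one_{[-1,1]}}\le CE/m\le C$ by \eqref{stable}. Hence
\[
\Big|\int_{M\setminus B}\chi_2'\eta\,\xi'\,d\mu\Big|=\Big|\int_{M\setminus B}\xi\,(\chi_2''\eta+\chi_2'\eta'-T\chi_2'\eta)\,d\mu\Big|\le C\delta\big(\|\eta\|_\infty+\|\nabla\eta\|_2\big).
\]
On $B$ we have $X=\nabla v$, so the integral over $B$ is at most $C\|\nabla v\|_2\|\eta\one_B\|_2\le C\|\eta\one_B\|_2$. This proves the claim.

\medskip
\noindent{\bf Claim 3:} $\int(m-1)^2d\nu\le C\delta^{1+\vartheta}$, where $\vartheta=\min\{\frac14,\frac{p'-1}2\}$.

Since $A\ge0$ and $A=0$ on $B$, \eqref{Pclose} gives $\|P_+-A\|_2+\|P\one_B\|_2\le C\delta$. Claim 2 with $\eta=P_+$ then yields $\|\nabla P_+\|_2^2\le C\delta$. If $t$ is a median of $P_+$, then by \eqref{Sobolev}
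\begin{equation}\label{rough}
\|P_+-t\|_{2p'}\le C\sqrt\delta .
\end{equation}
By \eqref{L2}, $\int_Bu^2d\mu\le C\delta^2$, so $\|A\|_2^2=2+O(\delta^2)$. Thus $1\le t\le2$ when $\epsilon$ is small.

To improve \eqref{rough} we test with a truncation, as in the work of Boccardo and Gallou\"et \cite{BG} on equations with measure data. Let $s=\delta^{1/4}\le\frac12$ and
\[
\eta=\min\{(P-t+s)_+,\,2s\}.
\]
We have $0\le\eta\le4s|P|$, because $\eta$ vanishes where $P\le\frac12$. Hence $\|\eta\one_B\|_2\le Cs\delta$. Also $\nabla P\cdot\nabla\eta=|\nabla\eta|^2$. So Claim 2 gives $\|\nabla\eta\|_2^2\le C(s\delta+\delta^2)\le Cs\delta$.

The number $s$ is a median of $\eta$, and $|\eta-s|=\min\{|P_+-t|,s\}$. By \eqref{Sobolev} and \eqref{rough},
\[
\|P_+-t\|_2^2\le\|\eta-s\|_2^2+s^{2-2p'}\|P_+-t\|_{2p'}^{2p'}\le C\delta^{5/4}+C\delta^{(1+p')/2}\le C\delta^{1+\vartheta}.
\]
Finally, $m$ is bounded and has mean $1$, so
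\[
\int(m-1)^2d\nu\le\int\big(m-\tfrac{t^2}2\big)^2d\nu\le C\int(\sqrt{2m}-t)^2d\nu\le C\|A-t\|_2^2+C\int_Bu^2d\mu\le C\delta^{1+\vartheta}.
\]

\medskip
Combining Claim 3 with \eqref{upper} and $0<\epsilon\le C\delta$, we get $\delta^2\le C\delta^{2+\vartheta}$, that is, $\delta\ge c$. This is incompatible with $\delta^2\le C\epsilon$ once $\epsilon$ is small in terms of $n$ and $p$. Hence \eqref{assume} is false, and \eqref{mainineq} is proved. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

Write $\bar\lambda=\bar\lambda_q(n,H,\pi)$. We first show that \eqref{needle} implies
\begin{equation}\label{q1d}
\lambda_{1,q}(I,h)\ge(1-Ck)\,\bar\lambda .
\end{equation}
By enlarging $C$ we may assume $\theta=C_0k<\frac12$. Let $Y$ be given by Proposition \ref{density}. Comparing Rayleigh quotients, as in the perturbation argument of Holley and Stroock \cite{HS}, gives
\[
\lambda_{1,q}(I,h)\ge(1-\theta)^{n-1}\lambda_{1,q}(I,Y^{n-1}).
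\]
If $H\le0$, then $\lambda_{1,q}(I,Y^{n-1})\ge\bar\lambda$ by definition. If $H>0$, the function $\hat Y(s)=Y(s/\sqrt{1-\theta})$ satisfies $\hat Y''+H\hat Y\le0$ on an interval of length $\le\pi$. So $\lambda_{1,q}(I,Y^{n-1})\ge(1-\theta)^{q/2}\bar\lambda$. This proves \eqref{q1d}.

For the theorem we may assume $\lambda_{1,q}(M)\le\bar\lambda$ and, by enlarging $C$, that $\bar k(p,H)\le\epsilon_0$. Let $u$ be a first eigenfunction with $\|u\|_q=1$, and apply Theorem \ref{needles} to $f=|u|^{q-2}u$. On almost every needle $\int f\,d\mu_\omega=0$, so $t=0$ minimizes $\int|u-t|^qd\mu_\omega$. Put $m_\omega=\int|u|^qd\mu_\omega$. Then $\int m_\omega\,d\nu=1$ because $u=0$ on $Z$, and $m_\omega\le C$ by Proposition \ref{Moser}. By \eqref{q1d} and H\"older's inequality,
\[
\lambda_{1,q}(M)\ge\iint|u'|^q\,d\mu_\omega\,d\nu\ge\bar\lambda\int(1-Ck_\omega)\,m_\omega\,d\nu\ge\big(1-C\,\bar k(p,H)\big)\bar\lambda .\qed
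\]

\section{Appendix: optimality of $c_p$}\label{appendix}

Fix an even $\varrho\in C_c^\infty(\Omega)$ with $\varrho\ge0$ and $\av{\varrho^p}=1$, and an even $g$ with $g''=\varrho$. In this section constants may depend on these choices. For small $\epsilon>0$ let $y=1+\epsilon g/(n-1)$, which is affine near $\pm\frac\pi2$. Extend $\epsilon^2y$ to a smooth even function $w$ on $[-\ell,\ell]$, with $\ell=\frac\pi2+O(\epsilon^2)$, such that
\begin{itemize}
\item $w>0$ on $(-\ell,\ell)$ and $|w'|\le1$;
\item $w$ is concave on $[\frac\pi2,\ell]$;
\item $w=\ell-|x|$ near $\pm\ell$.
\end{itemize}
Then $dx^2+w^2g_{\mathbb S^{n-1}}$ is a smooth metric on $\mathbb S^n$, and we call the resulting manifold $M_\epsilon$. Its diameter is $D_\epsilon=2\ell=\pi+O(\epsilon^2)$. The two caps $\{|x|\ge\frac\pi2\}$ have $\mu$-measure $O(\epsilon^2)$.

The eigenvalues of the Ricci tensor are
\[
-(n-1)\frac{w''}w\qquad\text{and}\qquad-\frac{w''}w+(n-2)\frac{1-w'^2}{w^2}.
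\]
So $\rho_0=\epsilon\varrho/y$ for $|x|<\frac\pi2$, and $\rho_0=0$ on the caps. Hence $\bar k(p,0)=\epsilon+O(\epsilon^2)$.

The function equal to $\sin x$ for $|x|\le\frac\pi2$ and to $\pm1$ on the caps has mean zero. Since $y^{n-1}=1+\epsilon g+O(\epsilon^2)$ and $(\cos^2x)''=-2\cos2x$, its Rayleigh quotient gives
\[
\lambda_1(M_\epsilon)\le\frac{\av{(1+\epsilon g)\cos^2}}{\av{(1+\epsilon g)\sin^2}}+O(\epsilon^2)=1+2\epsilon\av{g\cos2x}+O(\epsilon^2)=1-\epsilon\av{\varrho\cos^2}+O(\epsilon^2).
\]
Therefore
\[
\lambda_1(M_\epsilon)\le\frac{\pi^2}{D_\epsilon^2}-\av{\varrho\cos^2}\,\bar k(p,0)+O\big(\bar k(p,0)^2\big).
\]
Taking $\varrho$ close to $\rho_*$ in $L^p$ makes $\av{\varrho\cos^2}$ as close to $c_p$ as we like. This proves the last assertion of Theorem \ref{main1}.

\end{document}
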